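\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\hP}{\widehat P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{First hitting without reversibility:\\ the time scale that characterizes metastability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Markov chain is metastable if and only if one explicit time is small compared with the mean hitting time of the target. We also extend the Aldous--Brown inequalities for rare events to all non-reversible chains, with the norm of the fundamental matrix as relaxation time. For no chain can this time be replaced by one of smaller order.
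\end{abstract}

\section{Introduction}

This paper is motivated by a basic question about rare events: when is the first hitting time $\tau_G$ of a set $G$ approximately exponential? The usual answer, which goes back at least to Keilson \cite{Kei}, compares two time scales. A chain that forgets its past in a time $R$ much shorter than the mean hitting time $T$ makes many almost independent attempts to reach $G$, and one expects
\begin{equation}\label{goal}
\sup_{s\ge0}\big|\P(\tau_G>sT)-e^{-s}\big|\le \mathrm{const}\cdot\frac RT .
\end{equation}
In the pathwise approach to metastability \cite{CGOV,OV}, the same comparison should also explain \emph{thermalization}, the stability of time averages up to $\tau_G$. The difficulty is to say what $R$ is.

For a reversible chain in equilibrium, Aldous and Brown \cite{AB} proved \eqref{goal} with $R$ equal to the inverse spectral gap. They also compared the tail of $\tau_G$ with the quasi-stationary tail, with \emph{relative} error of order $R/T$ at all times. Bianchi and Gaudilli\`ere \cite{BG} developed the corresponding theory for a metastable well, and a recent refinement is in \cite{BHT}. These results rest on the spectral theorem for self-adjoint operators.

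Several substitutes have been used for non-reversible chains. Aldous \cite{A} takes the mixing time from the worst starting point, and loses a logarithmic factor in \eqref{goal}. Iscoe and McDonald \cite{IM} assume a Poincar\'e inequality and obtain a bound involving the rates of the jumps into $G$. Recurrence hypotheses are used in \cite{BP,FMNS,FMNSS}. The first visit time lemma of Cooper and Frieze \cite{CF,MQS} controls the relative error when $G$ is a point and the chain mixes rapidly. Miclo \cite{Mi} gives a criterion in terms of the spectrum of the killed chain.

Our starting point is the work of Manzo and Scoppola \cite{MS1,MS2}. They represent the law of $\tau_G$ by means of a strong time, and describe the effect of the initial law by a time shift. In the conclusion of \cite{MS1} they name as their first objective a general characterization of metastability by a comparison of times. To our knowledge, none of the conditions above is known to be necessary, and the Aldous--Brown theorem has not been extended to general chains.

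We show that the time to be compared with $T$ is
\[
R=\sup_A\ m(A)\,\E_m\tau_{A\cup G},
\]
where $m$ is the measure describing the metastable state. It depends only on the evolution before $\tau_G$. It resembles the hitting time parameter used in \cite[Chapter 4]{AF} to measure mixing, but the starting point is averaged, so it can be much smaller. We prove three things.
\begin{enumerate}
\item The bound \eqref{goal} holds with this $R$ for every Markov chain. The condition $R\ll T$ is equivalent to thermalization. It is also equivalent to the exponential law for $G$ and for all larger targets with a comparable mean hitting time.
\item For a chain in equilibrium, the best $R$ for which \eqref{goal} holds for all targets is, up to universal constants, the $L^2$ norm $\rho$ of the fundamental matrix.
\item If $\rho/T$ is small, a quasi-stationary measure exists, and the tail of $\tau_G$ is geometric with relative error $O(\rho/T)$ at all times. We also obtain the time shift of a general initial law, and the joint law of the hitting time and position in total variation.
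\end{enumerate}

None of these hypotheses implies that the law of $X_t$ approaches equilibrium before $\tau_G$, so mixing arguments are not available. Instead we write the error in \eqref{goal} as a bilinear expression in the mean hitting times of the chain and of its time reversal. Each factor is of order $\sqrt{R/T}$. For the finer results, the spectral theorem is replaced by positivity and a Tauberian argument.

\bigskip
{\bf Outline of the paper.} Subsections \ref{setting} and \ref{local} contain the definitions, and subsection \ref{results} the statements. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4} respectively. Section \ref{sec5} gives examples and open questions.

\subsection{General setting and definitions}\label{setting}

\begin{itemize}
\item {\bf Process:} $(X_t)_{t\in\mathbb N}$ is a Markov chain with kernel $P$ on an arbitrary measurable space $\cX$. All sets and functions are measurable, and functions are real. For a target $G\subset\cX$ we put
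\[
\tau_G=\inf\{t\ge1: X_t\in G\},\qquad Q(x,B)=P(x,B\setminus G).
\]
Thus $Q^tf(x)=\E_x[f(X_t);\tau_G>t]$ for all $t\ge0$.

\item {\bf Reference measure:} $m$ is any probability measure with
\[
mQ\le m .
\]
This includes an invariant measure $\pi$, the restricted measure $\pi(\cdot\,|\,G^c)$ and any quasi-stationary measure. It also includes the normalized occupation measure
\[
m_\alpha=\frac1{\E_\alpha\tau_G}\sum_{t\ge0}\alpha Q^t
\]
of any initial law $\alpha$ with $\E_\alpha\tau_G<\infty$.

\item {\bf The two times:} we write $T_F=\E_m\tau_F$, and
\[
T=T_G,\qquad R=\sup_{A\subset\cX}m(A)\,T_{A\cup G}.
\]
We assume $T<\infty$, except in Theorem \ref{thm2}(b). Note that $1\le R\le T$.

\item {\bf The two errors:} the distance from the exponential law is
\[
\Delta_F=\sup_{s\ge0}\big|\P_m(\tau_F>sT_F)-e^{-s}\big|,
\]
and thermalization is measured by
\[
\Theta=\sup_{0\le f\le1}\ \E_m\max_{n\le\tau_G}\Big|\sum_{t<n}\big(f(X_t)-m(f)\big)\Big| .
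\]
If $\Theta\ll w\ll T$, then with high probability the averages of $f$ over all windows of length $w$ before $\tau_G$ are simultaneously close to $m(f)$.

\item {\bf Time reversal:} $\ip\cdot\cdot$, $\|\cdot\|$ and $\Var$ refer to $L^2(m)$. Since $Q1\le1$ and $mQ\le m$, both $Q$ and its adjoint $Q^*$ are positive contractions of $L^p(m)$ for $1\le p\le\infty$. We put
\[
u_t=Q^t1,\quad u_t^*=(Q^*)^t1,\quad h=\sum_{t\ge0}u_t,\quad h^*=\sum_{t\ge0}u_t^*,\quad S(t)=\P_m(\tau_G>t).
\]
The functions $u_t$ and $u_t^*$ are non-increasing in $t$ and have mean $S(t)$. Hence $m(h)=m(h^*)=T$. For $B\subset G$,
\begin{equation}\label{monot}
\P_m(\tau_G=t+1,\,X_{\tau_G}\in B)=\ip{u_t^*}{P\one_B}\quad\text{is non-increasing in }t.
\end{equation}

\item {\bf Constants:} $c,C>0$ and the constants in $O(\cdot)$ are universal. They may change from line to line.
\end{itemize}

\subsection{Local dynamics and the relaxation time $\rho$}\label{local}

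\begin{definition}
A \emph{local dynamics} is a Markov kernel $\hP\ge Q$ together with an invariant probability measure $m$. Its \emph{relaxation time} is the smallest $\rho\ge1$ such that
\begin{equation}\label{defrho}
\Var f\le\rho^2\,\|(I-\hP)f\|^2\qquad\text{for all }f\in L^2(m),
\end{equation}
with $\rho=\infty$ if there is none.
\end{definition}

Such an $m$ is a reference measure. The main examples are the chain itself, $(\hP,m)=(P,\pi)$, the reflected chain $Q(x,\cdot)+P(x,G)\delta_x$, and the chain $Q(x,\cdot)+P(x,G)\alpha$ restarted from $\alpha$. The last one leaves $m_\alpha$ invariant.

Apart from the convention $\rho\ge1$, this is the inverse of the singular value gap introduced by Chatterjee \cite{Ch}; see also \cite{EL,H}. For a reversible chain it is the inverse spectral gap. By Cauchy--Schwarz, a Poincar\'e inequality $\Var f\le b\ip f{(I-\hP)f}$ with $b\ge1$ gives $\rho\le b$. For finite chains, $\rho$ is also at most a constant times the mixing time, and it can be far smaller than both bounds \cite{Ch}.

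We record two standard facts, for $\rho<\infty$. First, a contraction of a Hilbert space has the same fixed vectors as its adjoint. So $I-\hP$, which is bounded below on the centred functions, also has dense range there and is invertible. Its inverse is the fundamental matrix. It follows that \eqref{defrho} holds for $\hP^*$ with the same $\rho$.

Second, put
\[
r=\lceil4\rho\rceil\le5\rho,\qquad \overline P=\frac1r\sum_{s=0}^{r-1}\hP^s .
\]
Since $(I-\hP)\overline P=(I-\hP^r)/r$, the norm of $\overline P$ on centred functions is at most $2\rho/r\le1/2$. Thus
\begin{equation}\label{cesaro}
\|\overline Pf\|^2\le m(f)^2+\tfrac14\Var f,
\end{equation}
and the same holds for $\overline P^{\,*}$.

\subsection{Main results}\label{results}

The first theorem bounds both errors from above and below in terms of $R$.

\begin{theorem}\label{thm1}
For every chain, target and reference measure,
\begin{equation}\label{two}
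\tfrac12R\ \le\ \sup_{F\supset G}T_F\,\Delta_F\ \le\ 21R .
\end{equation}
In particular $\Delta_G\le21R/T$. Moreover,
\begin{equation}\label{therm}
R-1\le\Theta\le C\,R^{1/4}T^{3/4}.
\end{equation}
\end{theorem}

\begin{corollary}[Characterization of metastability]\label{cor1}
Consider a sequence of triples $(P,G,m)$ along which $T\to\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] Time comparison: $R/T\to0$.
\item[(ii)] Stable exponential law: for every sequence of targets $F\supset G$ with $\liminf T_F/T>0$, the law of $\tau_F/T_F$ under $\P_m$ converges to the exponential law of mean one.
\item[(iii)] Thermalization: $\Theta/T\to0$.
\end{enumerate}
If these conditions hold with $m=m_\alpha$, then for every $s>0$
\begin{equation}\label{alphalaw}
\P_\alpha(\tau_G>sT)\sim\frac{\E_\alpha\tau_G}{T}\,e^{-s}.
\end{equation}
\end{corollary}

Some form of stability is needed in (ii). A chain that jumps to $G$ with the same probability from every state has a geometric hitting time, even if it consists of two wells that do not communicate. Note also that (iii) implies (ii). Of the two properties that define metastability in the pathwise approach, thermalization in the form (iii) already contains the exponential law.

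The next theorem is the Aldous--Brown inequality without reversibility, together with a converse.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(a)] For every local dynamics,
\[
\sup_{s\ge0}\big|\P_m(\tau_G>sT)-e^{-s}\big|\le\frac{9\rho}{T}.
\]
\item[(b)] Let $\pi$ be invariant for $P$, and take $(\hP,m)=(P,\pi)$. Then, whether or not $\rho$ is finite,
\[
10^{-4}\rho\ \le\ \sup_{G:\,\pi(G)>0}\pi(G)\,T_G\ \le\ 3\rho .
\]
If $\rho<\infty$, some target $G$ with $\pi(G)>0$ satisfies $\Delta_G\ge c\rho/T_G$.
\end{enumerate}
\end{theorem}

So, for each chain, any time that can serve in \eqref{goal} for all targets is at least a constant multiple of $\rho$. The displayed inequality in (b) is a close relative of a theorem of Hermon \cite{H}. He compares the relaxation time with the hitting times of sets of measure at least $1/2$, starting from $\pi$ conditioned on the complement. Our proof does not use his result.

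The last theorem describes the whole tail, general initial laws and the hitting position.

\begin{theorem}\label{thm3}
There is a universal $\e_0>0$ such that the following holds for every local dynamics with $\e:=\rho/T\le\e_0$.
\begin{enumerate}
\item[(a)] There is $\lambda\in(0,1)$ such that
\begin{equation}\label{relative}
\sup_{t\ge0}\Big|\frac{\P_m(\tau_G>t)}{\lambda^t}-1\Big|\le C\e,\qquad |(1-\lambda)T-1|\le C\e .
\end{equation}
There is a unique pair $\gamma,\gamma^*\in L^2(m)$ with
\[
Q\gamma=\lambda\gamma,\qquad Q^*\gamma^*=\lambda\gamma^*,\qquad m(\gamma^*)=\ip{\gamma^*}\gamma=1 .
\]
These functions are nonnegative, and $\|\gamma-1\|^2+\|\gamma^*-1\|^2\le C\e$. In particular $\mu^*=\gamma^*m$ is a quasi-stationary measure.

\item[(b)] Let $\omega$ be the law of $X_{\tau_G}$ under $\P_{\mu^*}$. For every initial law $\alpha$ with density in $L^2(m)$, every $B\subset G$ and every $t\ge0$,
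\[
\Big|\frac{\P_\alpha(\tau_G>t,\,X_{\tau_G}\in B)}{\lambda^t}-\alpha(\gamma)\,\omega(B)\Big|
\le C\e\,\alpha(\gamma)\,\omega(B)+C\sqrt\e\,\Big\|\frac{d\alpha}{dm}\Big\|\,e^{-ct/\rho}.
\]

\item[(c)] For every $B\subset G$ and every $t\ge C\rho$,
\begin{equation}\label{llt}
\Big|\frac{\P_m(\tau_G=t+1,\,X_{\tau_G}\in B)}{(1-\lambda)\lambda^t}-\omega(B)\Big|\le C\big(\e+e^{-ct/\rho}\big).
\end{equation}
Under $\P_m$, the law of $(\tau_G,X_{\tau_G})$ is within $C\e$ in total variation of the product of $\omega$ and the geometric law of parameter $1-\lambda$ on $\{1,2,\dots\}$.
\end{enumerate}
\end{theorem}

If we write $\alpha(\gamma)=\lambda^{\delta_\alpha}$, then $\delta_\alpha$ is the time shift of \cite{MS1}. For a start at a point $x$ of a countable space, the last term in (b) is small after a time of order $\rho\log(1/m(x))$.

For the chain restarted from $\alpha$ no assumption on a density is needed. Indeed,
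\begin{equation}\label{excess}
\P_{m_\alpha}(\tau_G=t+1)=\frac{\P_\alpha(\tau_G>t)}{\E_\alpha\tau_G},
\end{equation}
so \eqref{llt} with $B=G$ is a bound on the relative error in the tail under $\P_\alpha$.

\section{Metastability as a time comparison}\label{sec2}

In this section we prove Theorem \ref{thm1} and Corollary \ref{cor1}. Put $q=1-1/T$.

\subsection{Two lemmas}

For $f=1$, the first lemma is the familiar comparison of a lifetime with its stationary excess; see for instance \cite{PR}. We shall use it twice in succession, and this is why no logarithm appears in \eqref{two}.

\begin{lemma}\label{lem1}
If $\ip{h^*}{|f|}<\infty$, then for all $t\ge0$
\[
\big|m(Q^tf)-q^tm(f)\big|\le\frac2T\,\sup_{s\ge0}\big|\ip{h^*-T}{Q^sf}\big| .
\]
In particular,
\begin{equation}\label{first}
|S(t)-q^t|\le\frac2T\,\sup_{s\ge0}\big|m\big(Q^s(h-T)\big)\big| .
\end{equation}
\end{lemma}

\begin{proof}
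Put $y_t=m(Q^tf)$ and $b_t=\ip{h^*-T}{Q^tf}=\sum_{s\ge t}y_s-Ty_t$. Then $y_{t+1}=qy_t-(b_{t+1}-b_t)/T$. Solving this recursion gives, for $t\ge1$,
\[
y_t-q^ty_0=\frac1T\Big(q^{t-1}b_0+\sum_{s=1}^{t-1}(1-q)q^{t-1-s}b_s-b_t\Big).
\]
The coefficients of $b_0,\dots,b_{t-1}$ in the bracket are nonnegative and sum to one, which proves the first claim. For $f=1$ we have $b_s=\sum_{j\ge s}S(j)-TS(s)=m(Q^s(h-T))$.
\end{proof}

The second lemma turns the bound on hitting times into a variance bound, for the chain and its time reversal at once.

\begin{lemma}\label{lem2}
Let $0\le\varphi\in L^1(m)$ satisfy $\varphi\le1+Q\varphi$ or $\varphi\le1+Q^*\varphi$. Then for every $M>0$,
\[
\tfrac12\Var(\varphi\wedge M)+m\big((\varphi-M)_+\big)\,m\big((M-\varphi)_+\big)\le RM .
\]
\end{lemma}

\begin{proof}
Fix $z\ge0$. Put $A=\{\varphi\le z\}$, $B=A^c$, $\psi=(\varphi-z)_+$ and $Q_B=\one_BQ\one_B$.

Suppose that $\varphi\le1+Q\varphi$. Since $Q1\le1$, we have $\varphi-z\le1+Q\psi$, and therefore $\psi\le\one_B+Q_B\psi$. Iterating,
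\[
\psi\le\sum_{t<n}Q_B^t\one_B+Q^n\psi .
\]
By dominated convergence, $m(Q^n\psi)=\ip{u_n^*}\psi\to0$. Hence
\[
m(\psi)\le\sum_{t\ge0}\ip{\one_B}{Q_B^t\one_B}=\sum_{t\ge0}\P_m(X_0\in B,\,\tau_{A\cup G}>t)\le T_{A\cup G}.
\]
The first sum is unchanged if $Q$ is replaced by $Q^*$, so the same bound holds when $\varphi\le1+Q^*\varphi$. In both cases,
\begin{equation}\label{level}
m(\varphi\le z)\,m\big((\varphi-z)_+\big)\le R .
\end{equation}

For $a,b\ge0$ we have
\[
\int_0^M\one_{\{b\le z\}}(a-z)_+\,dz=\tfrac12(a\wedge M-b\wedge M)_+^2+(a-M)_+(M-b)_+ .
\]
Take for $a$ and $b$ two independent copies of $\varphi$ under $m$. By \eqref{level} the left side has mean at most $RM$. By symmetry, $(a\wedge M-b\wedge M)_+^2$ has mean $\Var(\varphi\wedge M)$.
\end{proof}

\subsection{The exponential law: proof of \eqref{two}}

Put
\[
g=h\wedge2T-m(h\wedge2T),\qquad \psi=(h-2T)_+,\qquad v=\|g\|^2,\qquad p=m(\psi).
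\]
Then $h-T=g+\psi-p$. Define $g^*,\psi^*,v^*,p^*$ in the same way from $h^*$. We have $h=1+Qh$ and $m((2T-h)_+)\ge T$, and likewise for $h^*$. Lemma \ref{lem2} with $M=2T$ gives
\begin{equation}\label{vp}
v+2Tp\le4RT,\qquad v^*+2Tp^*\le4RT .
\end{equation}

The function $g$ takes its values in an interval of length $2T$ containing $0$, and $Q^jg$ takes its values in the same interval. Therefore, for all $j\ge0$,
\begin{align*}
\big|\ip{h^*-T}{Q^jg}\big|&\le\big|\ip{g^*}{Q^jg}\big|+\big|\ip{\psi^*}{Q^jg-m(Q^jg)}\big|\\
&\le\sqrt{vv^*}+2Tp^*\le\frac v4+v^*+2Tp^*\le\frac v4+4RT .
\end{align*}
Since $m(g)=0$, Lemma \ref{lem1} gives $|m(Q^sg)|\le v/(2T)+8R$. Also $|m(Q^s(\psi-p))|\le p$, because both $m(Q^s\psi)$ and $pS(s)$ lie in $[0,p]$. By \eqref{vp}, these two bounds add up to at most $10R$. Inserting this in \eqref{first},
\begin{equation}\label{geom}
|S(t)-q^t|\le20R/T\qquad(t\ge0).
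\end{equation}

For an integer $n\ge0$ we have $0\le e^{-n/T}-q^n\le ne^{-(n-1)/T}/(2T^2)\le1/T$. For $n\le x<n+1$ we have $0\le e^{-n/T}-e^{-x/T}\le1/T$. Hence
\begin{equation}\label{disc}
\Delta_G\le\sup_{t\ge0}|S(t)-q^t|+\frac1T ,
\end{equation}
and $\Delta_G\le21R/T$ because $R\ge1$. If $F\supset G$, then $m$ is a reference measure for $F$, and replacing $G$ by $F$ does not increase $R$. This proves the upper bound in \eqref{two}.

For the lower bound, take $F=A\cup G$. Then
\[
\P_m(\tau_F=1)=1-mQ(A^c)\ge m(A).
\]
The exponential law has no atoms, so
\begin{equation}\label{atom}
\Delta_{A\cup G}\ge m(A)/2 .
\end{equation}
Multiply by $T_{A\cup G}$ and take the supremum over $A$. \qed

\subsection{Thermalization: proof of \eqref{therm} and of Corollary \ref{cor1}}

Take $f=\one_A$ and $n=\tau_{A\cup G}$ in the definition of $\Theta$. Then $\sum_{t<n}f(X_t)\le1$, so $m(A)T_{A\cup G}-1\le\Theta$. This is the lower bound.

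For the upper bound we use the classical martingale decomposition based on the resolvent. Let $0\le f\le1$ and put
\[
w=2\sqrt{RT}\in[2,2T],\qquad g=\frac1w\sum_{t\ge0}\Big(1-\frac1w\Big)^tQ^tf .
\]
Then $0\le g\le1$ and $f-g=(w-1)(g-Qg)$. Lemma \ref{lem2}, with $\varphi=wg$ and $M=w$, gives $\Var g\le2R/w$. By \eqref{geom},
\[
0\le m(f)-m(Q^tf)=\ip{1-u_t^*}f\le1-S(t)\le\frac{t+20R}T ,
\]
so $|m(f)-m(g)|\le(w+20R)/T$. Altogether, $m(|g-m(f)|)\le C(R/T)^{1/4}$. Since $h^*\le2T+\psi^*$ and $p^*\le2R$,
\begin{equation}\label{part1}
\E_m\sum_{t<\tau_G}|g(X_t)-m(f)|=\ip{h^*}{|g-m(f)|}\le CR^{1/4}T^{3/4}.
\end{equation}

It remains to treat $f-g$. Put
\[
Z_t=g(X_t)\one_{\{t<\tau_G\}},\qquad D_t=(g-Qg)(X_t)\one_{\{t<\tau_G\}} .
\]
The conditional mean of $Z_{t+1}$ given $X_0,\dots,X_t$ is $Z_t-D_t$. So $M_n=Z_n-Z_0+\sum_{t<n}D_t$ is a martingale. As $|D_t|\le\one_{\{t<\tau_G\}}/(w-1)$,
\[
\E_mM_n^2=\sum_{t<n}\E_m\big[Z_{t+1}^2-(Z_t-D_t)^2\big]\le1+\frac{2T}{w-1}\le\frac{4T}{w-1}.
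\]
By Doob's inequality,
\[
\E_m\max_{n\le\tau_G}\Big|\sum_{t<n}(f-g)(X_t)\Big|\le(w-1)\Big(1+\E_m\sup_n|M_n|\Big)\le w+4\sqrt{wT}.
\]
Together with \eqref{part1}, this proves \eqref{therm} and completes the proof of Theorem \ref{thm1}. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
By \eqref{therm}, (i) and (iii) are equivalent. By \eqref{two}, (i) implies (ii).

If (i) fails, there are $\delta>0$ and, along a subsequence, sets $A$ with $m(A)T_{A\cup G}\ge\delta T$. Then $m(A)\ge\delta$ and $T_{A\cup G}\ge\delta T$. Take $F=A\cup G$ on this subsequence and $F=G$ elsewhere. By \eqref{atom}, (ii) fails.

Finally let $m=m_\alpha$ and $0<\delta<s$. The sequence \eqref{excess} is non-increasing. Its value at $t=\lfloor sT\rfloor$ therefore lies between its averages over the $\lfloor\delta T\rfloor$ following and preceding times. By \eqref{geom}, these averages multiplied by $T$ converge to $(e^{-s}-e^{-s-\delta})/\delta$ and $(e^{-s+\delta}-e^{-s})/\delta$. Letting $\delta\to0$ gives \eqref{alphalaw}.
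\end{proof}

\section{The Aldous--Brown inequality and its converse}\label{sec3}

In this section we prove Theorem \ref{thm2}. The following lemma takes the place of Lemma \ref{lem2}.

\begin{lemma}\label{lem3}
Suppose $\rho<\infty$. Let $\varphi\ge0$ be bounded, with $\varphi\le1+\hP\varphi$ or $\varphi\le1+\hP^*\varphi$. Then $\Var\varphi\le2\rho\,m(\varphi)$.
\end{lemma}

\begin{proof}
Let $L$ be $I-\hP$ or $I-\hP^*$, according to the case. The operator $U=(I+\rho L)^{-1}$ is a geometric average of the powers of $I-L$, so it is positive and $U1=1$. Put $g=U\varphi$. Then
\[
\varphi=g+\rho Lg,\qquad m(Lg)=0,\qquad Lg=UL\varphi\le1 .
\]
Applying \eqref{defrho} to $g$, we get
\begin{align*}
\Var\varphi&=\Var g+2\rho\ip g{Lg}+\rho^2\|Lg\|^2\\
&\le2\rho\ip g{Lg}+2\rho^2\|Lg\|^2=2\rho\ip\varphi{Lg}\le2\rho\,m(\varphi).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(a)}

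We may assume $\rho<\infty$. The functions $h_n=\sum_{t<n}u_t$ satisfy $h_n\le1+Qh_n\le1+\hP h_n$. Lemma \ref{lem3} and monotone convergence give $\Var h\le2\rho T$. In the same way $\Var h^*\le2\rho T$. We use \eqref{first}, and then Lemma \ref{lem1} with $f=h-T$:
\begin{equation}\label{geom2}
|S(t)-q^t|\le\frac4{T^2}\,\sup_{s\ge0}\big|\ip{h^*-T}{Q^s(h-T)}\big|\le\frac{8\rho}T .
\end{equation}
The claim follows from \eqref{disc}. \qed

\subsection{Proof of Theorem \ref{thm2}(b)}

Let $H=\sup_{\pi(G)>0}\pi(G)T_G\in[1,\infty]$.

\medskip
\emph{Upper bound.} Suppose $\rho<\infty$ and $\pi(G)>0$. The function $\varphi=\one_{G^c}h_n$ satisfies $\varphi\le h_{n+1}=1+P\varphi$ and vanishes on $G$. By Lemma \ref{lem3},
\[
\pi(G)\,\pi(\varphi)^2\le\Var\varphi\le2\rho\,\pi(\varphi).
\]
Hence $\pi(h_{n+1})\le1+2\rho/\pi(G)$ for all $n$, and $H\le3\rho$.

\medskip
\emph{Lower bound.} Suppose $H<\infty$ and put $n=\lceil16H\rceil+1\le18H$. We first show that
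\begin{equation}\label{expand}
\P_\pi(\tau_A\le n)\ge\tfrac32\pi(A)\qquad\text{whenever }\pi(A)\le\tfrac12 .
\end{equation}
Assume that this fails for some $A$, and put $\beta=\pi(A)/(2(n-1))>0$. The sequence $\P_\pi(\tau_A=t)$ equals $\pi(A)$ at $t=1$ and is non-increasing by \eqref{monot}. So it is less than $\beta$ for $t\ge n$. Also $\P_\pi(\tau_A>n)>1/4$. Therefore
\[
T_A>\sum_{j\ge0}\big(\tfrac14-j\beta\big)_+\ge\frac1{32\beta}=\frac{n-1}{16\,\pi(A)}\ge\frac H{\pi(A)},
\]
which contradicts the definition of $H$.

Now let $f\in L^2(\pi)$ be non-constant. After an affine change we may assume that $0$ is a median of $f$, that $\|f\|=1$ and that $\|f_+\|^2\ge1/2$. Put
\[
\delta=\|(I-P)f\|,\qquad D=\max_{1\le t\le n}|f(X_t)-f(X_0)| .
\]
Apply \eqref{expand} to the sets $\{f>z\}$, $z>0$, and integrate against $2z\,dz$. This gives
\[
\E_\pi\max_{1\le t\le n}f_+(X_t)^2\ge\tfrac32\|f_+\|^2 .
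\]
Since $f_+(X_t)\le f_+(X_0)+D$, it follows that
\[
(\E_\pi D^2)^{1/2}\ge\big(\sqrt{3/2}-1\big)\|f_+\|>0.15 .
\]

On the other hand, $f(X_t)-f(X_0)=M_t-\sum_{s<t}(I-P)f(X_s)$, where $M$ is a martingale with $\E_\pi M_n^2=n(\|f\|^2-\|Pf\|^2)\le2n\delta$. By Doob's inequality,
\[
(\E_\pi D^2)^{1/2}\le2\sqrt{2n\delta}+n\delta .
\]
The two estimates force $n\delta>1/400$. Thus $\sqrt{\Var f}\le1\le7200H\delta$, and $\rho\le7200H$.

\medskip
The last assertion follows from this lower bound and from $\Delta_G\ge\pi(G)/2$, which is \eqref{atom} with $A=G$. \qed

\section{Quasi-stationarity without mixing}\label{sec4}

In this section we prove Theorem \ref{thm3}. The constant $\e_0$ will be decreased a finite number of times.

\subsection{The whole tail and the quasi-stationary measure}

Put $\eta=13\e$ and assume $\eta\le1/80$. By \eqref{geom2}, $1-S(r)\le(r+8\rho)/T\le\eta$.

\begin{lemma}\label{lem4}
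For all $t\ge0$ we have $S(t)>0$, and both $\Var u_t$ and $\Var u_t^*$ are at most $16\eta S(t)^2$.
\end{lemma}

\begin{proof}
For $t\le r$ both variances are at most $S(t)(1-S(t))\le\eta$, and the claim follows. Assume it for some $t$. By Cauchy--Schwarz,
\[
S(t+r)=\ip{u_r^*}{u_t}\ge S(r)S(t)-\sqrt\eta\cdot4\sqrt\eta\,S(t)\ge(1-5\eta)S(t).
\]
For $s<r$ we have $u_{t+r}\le Q^su_t\le\hP^su_t$. Averaging over $s$ gives $0\le u_{t+r}\le\overline Pu_t$. By \eqref{cesaro},
\[
\|u_{t+r}\|^2\le(1+4\eta)S(t)^2\le\frac{1+4\eta}{1-10\eta}\,S(t+r)^2\le(1+16\eta)\,S(t+r)^2 .
\]
The same computation applies to $u^*_{t+r}$. So the claim holds for $t+r$.
\end{proof}

Since $S(t+s)=\ip{u_s^*}{u_t}$, the lemma gives
\[
|S(t+s)-S(t)S(s)|\le16\eta\,S(t)S(s)\qquad(s,t\ge0).
\]
Thus $(1+16\eta)S$ is submultiplicative and $(1-16\eta)S$ is supermultiplicative. By Fekete's lemma, $\lambda=\lim S(t)^{1/t}$ exists and
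\[
(1-16\eta)S(t)\le\lambda^t\le(1+16\eta)S(t)\qquad(t\ge0).
\]
Summing over $t$ shows that $0<\lambda<1$ and $(1-\lambda)T=1+O(\e)$. This proves \eqref{relative}. It also shows that $\lambda^{-j}=1+O(\e)$ whenever $0\le j\le C\rho$.

Put $K=Q/\lambda$ and $w_t=K^t1=\lambda^{-t}u_t$. Uniformly in $t$,
\begin{equation}\label{wt}
w_t\ge0,\qquad m(w_t)=1+O(\e),\qquad\|w_t-1\|^2=O(\e).
\end{equation}
Let $\gamma$ be a weak limit point in $L^2(m)$ of the averages $\frac1n\sum_{t<n}w_t$. Applying $K-I$ to such an average gives $(w_n-w_0)/n$, which tends to $0$. So $K\gamma=\gamma$, and $\gamma$ satisfies the bounds \eqref{wt}. Construct $\gamma^*$ from $K^*$ in the same way. Then
\[
\ip{\gamma^*}\gamma=m(\gamma^*)m(\gamma)+O(\e)=1+O(\e).
\]
Multiplying $\gamma$ and $\gamma^*$ by factors $1+O(\e)$, we get $m(\gamma^*)=\ip{\gamma^*}\gamma=1$, and both functions still satisfy \eqref{wt}. This proves part (a), except for uniqueness, which is contained in the next lemma.

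\subsection{A gap for the killed chain}

For reversible chains, the min-max principle transfers the spectral gap to the killed chain. Here we use positivity instead. The space
\[
Y=\{f\in L^2(m):\ip{\gamma^*}f=0\}
\]
is invariant under $K$, and $L^2(m)=\mathbb R\gamma\oplus Y$.

\begin{lemma}\label{lem5}
For $f\in Y$,
\begin{equation}\label{gap}
\|f\|\le60\max_{0\le s<r}\|f-K^sf\| .
\end{equation}
The fixed vectors of $K$ and $K^*$ are the multiples of $\gamma$ and $\gamma^*$ respectively. The operator $I-K$ is invertible on $Y$, and its inverse has norm at most $600\rho$.
\end{lemma}

\begin{proof}
Let $\delta$ be the maximum in \eqref{gap}. We have $m(\gamma=0)\le\|\gamma-1\|^2\le1/6$. Let $\kappa$ be a median of $f/\gamma$ under $m(\cdot\,|\,\gamma>0)$, and put $g=f-\kappa\gamma$. Then $g-K^sg=f-K^sf$, and each of the sets $\{g>0\}$ and $\{g<0\}$ has measure at most $2/3$.

By Cauchy--Schwarz, $m(g_+)^2\le\frac23\|g_+\|^2$. So \eqref{cesaro} gives $\|\overline Pg_+\|^2\le\frac34\|g_+\|^2$. For $s<r$,
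\[
g_+\le K^sg_++|g-K^sg|\le\lambda^{-r}\hP^sg_++|g-K^sg| .
\]
Averaging over $s$ and taking norms,
\[
\|g_+\|\le\lambda^{-r}\sqrt{3/4}\,\|g_+\|+\delta\le0.9\,\|g_+\|+\delta .
\]
The same holds for $g_-$, so $\|g\|\le20\delta$. Finally $f=g-\ip{\gamma^*}g\gamma$, and hence $\|f\|\le3\|g\|$. This proves \eqref{gap}.

The argument applies equally to $K^*$ on the functions orthogonal to $\gamma$. The statement on fixed vectors follows.

By telescoping, $\delta\le r\lambda^{-r}\|(I-K)f\|\le10\rho\|(I-K)f\|$. Thus $\|f\|\le600\rho\|(I-K)f\|$ on $Y$, and $(I-K)Y$ is closed. It is the whole range of $I-K$, whose orthogonal complement is $\ker(I-K^*)=\mathbb R\gamma^*$. So $(I-K)Y=Y$.
\end{proof}

\subsection{A Tauberian estimate}

The operator $K$ may have other spectrum on the unit circle, so $K^tf$ need not decay for $f\in Y$. We show that suitable time averages decay exponentially, and then remove the averaging by monotonicity. This follows the pattern of the Ingham--Karamata theorem; see \cite[Chapter III]{Ko}.

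Fix $\ell=\lceil7200\rho\rceil$ and an integer $k\ge2$. Write $\nabla\phi(j)=\phi(j)-\phi(j-1)$.

\begin{lemma}\label{lem6}
There is an even probability distribution $\phi$ on $\mathbb Z$, supported in $[-\frac32k\ell,\frac32k\ell]$, such that
\[
\sum_{j=0}^\ell\phi(j)\ge c,\qquad\sum_j|j|\,\phi(j)\le C\ell,\qquad\sum_j|\nabla^k\phi(j)|\le C\Big(\frac6\ell\Big)^k .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the convolution of $\one_{[-k,k]}$ with $k$ copies of $\one_{[-1/2,1/2]}$. Then $0\le\chi\le1$, $\chi=1$ on $[-1,1]$, and $\chi=0$ outside $[-\frac32k,\frac32k]$. Also $\|\chi^{(i)}\|_\infty\le2^i$ for $i\le k$.

The function $\sigma(x)=(\sin x/x)^4$ is integrable and entire of exponential type $4$. Bernstein's inequality in $L^1$ \cite[Chapter 11]{Bo} gives $\int|\sigma^{(i)}|\le4^i\int\sigma$. By the Leibniz rule, $\Phi=\sigma\chi$ satisfies $\int|\Phi^{(k)}|\le C6^k$.

Put $\phi(j)=\Phi(j/\ell)/Z$, where $Z=\sum_j\Phi(j/\ell)$. We have $\Phi\ge c$ on $[-1,1]$ and $\Phi(x)\le\min(1,x^{-4})$. This gives $c\ell\le Z\le C\ell$ and the first two bounds. For $\Psi(x)=\Phi(x/\ell)$,
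\[
\nabla^k\Psi(j)=\int_{[0,1]^k}\Psi^{(k)}(j-x_1-\dots-x_k)\,dx .
\]
Hence $\sum_j|\nabla^k\Psi(j)|\le\int|\Psi^{(k)}|=\ell^{1-k}\int|\Phi^{(k)}|$, which gives the third bound.
\end{proof}

For $s\ge\frac32k\ell$ put $A_s=\sum_j\phi(j)K^{s+j}$. Then
\[
(I-K)^kA_s=\sum_j\nabla^k\phi(j)\,K^{s+j}.
\]
Apply this to $f\in Y$ and invert $I-K$ either $k$ or $k-1$ times. Since $600\rho\cdot6/\ell\le1/2$, Lemmas \ref{lem5} and \ref{lem6} give
\begin{equation}\label{smooth}
\|A_sf\|+\rho\,\|(I-K)A_sf\|\le C\,2^{-k}\sup_{t\ge0}\|K^tf\|\qquad(f\in Y).
\end{equation}

\begin{lemma}\label{lem7}
Let $a,\delta\ge0$, and let $(a_t)_{t\ge0}$ be nonnegative numbers such that $\lambda^ta_t$ is non-increasing. Suppose that
\[
\Big|\sum_j\phi(j)\,a_{s+j}-a\Big|\le\delta\qquad\text{for all }s\ge\tfrac32k\ell .
\]
Then $|a_t-a|\le C(\e a+\delta)$ for all $t\ge4k\ell$.
\end{lemma}

\begin{proof}
Recall that $\lambda^{-\ell}=1+O(\e)$. Let $s\ge2k\ell$ and $0\le i\le\ell$.

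For $0\le j\le\ell$ we have $a_{s-j}\ge\lambda^\ell a_s$. The hypothesis and the first bound of Lemma \ref{lem6} give $a_s\le C(a+\delta)$. Consequently
\[
a_{s+i}-a_s\le(\lambda^{-\ell}-1)a_s\le C(\e a+\delta).
\]

For the opposite direction, put $D_n=\lambda^{-\ell}a_{n-\ell}-\lambda^\ell a_{n+\ell}$ for $n\ge\ell$. These numbers are nonnegative. The hypothesis at $s-\ell$ and $s+\ell$ gives
\[
\sum_j\phi(j)D_{s+j}\le C(\e a+\delta).
\]
If $0\le j\le\ell$, the interval $[s+j-\ell,s+j+\ell]$ contains $[s,s+i]$. By monotonicity, $D_{s+j}\ge a_s-\lambda^ia_{s+i}\ge a_s-a_{s+i}$. Using the first bound of Lemma \ref{lem6} again, we get $a_s-a_{s+i}\le C(\e a+\delta)$.

Now let $t\ge4k\ell$ and let $j$ be in the support of $\phi$. Adding increments over steps of length at most $\ell$,
\[
|a_{t+j}-a_t|\le C\big(1+|j|/\ell\big)(\e a+\delta).
\]
Average over $j$ with the weights $\phi(j)$, and use the second bound of Lemma \ref{lem6}.
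\end{proof}

\subsection{Proof of Theorem \ref{thm3}(b) and (c)}

Fix $B\subset G$ and put
\[
\varphi(x)=\P_x(\tau_G<\infty,\,X_{\tau_G}\in B),\qquad f=\varphi-\omega(B)\gamma .
\]
Since $\omega(B)=\ip{\gamma^*}\varphi$, we have $f\in Y$. By the Markov property,
\[
Q^t\varphi(x)=\P_x(t<\tau_G<\infty,\,X_{\tau_G}\in B).
\]
It follows that
\[
0\le K^t\varphi-\lambda^sK^{t+s}\varphi\le w_t-\lambda^sw_{t+s},\qquad0\le K^{t+s}\varphi\le w_{t+s}.
\]
With \eqref{wt}, these inequalities give $\|K^tf-K^{t+s}f\|=\|K^t\varphi-K^{t+s}\varphi\|\le C\sqrt\e$ for $s<r$. Applying \eqref{gap} to $K^tf$,
\begin{equation}\label{orbit}
\sup_{t\ge0}\|K^tf\|\le C\sqrt\e .
\end{equation}
For $t\ge8\ell$ we take $k=\lfloor t/(4\ell)\rfloor\ge2$, so that $2^{-k}\le2e^{-ct/\rho}$.

\medskip
\emph{Part (b).} Put $a_s=\alpha(K^s\varphi)$ and $a=\alpha(\gamma)\omega(B)$. Then $\lambda^sa_s$ is non-increasing and $a_s-a=\alpha(K^sf)$. For $t<8\ell$, the claim follows from \eqref{orbit} and Cauchy--Schwarz. For $t\ge8\ell$, estimates \eqref{smooth} and \eqref{orbit} show that the hypothesis of Lemma \ref{lem7} holds with
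\[
\delta=C\sqrt\e\,\|d\alpha/dm\|\,2^{-k}.
\]
The conclusion of that lemma is the claim.

\medskip
\emph{Part (c).} Now put
\[
a_s=\lambda^{-s}\,\P_m(\tau_G=s+1,\,X_{\tau_G}\in B)=m\big((I-\lambda K)K^s\varphi\big)
\]
and $a=(1-\lambda)m(\gamma)\omega(B)$. By \eqref{monot}, $\lambda^sa_s$ is non-increasing. On $Y$ the functional $m(\cdot)$ coincides with $\ip{1-\gamma^*}\cdot$. Hence
\[
\sum_j\phi(j)a_{s+j}-a=\big\langle1-\gamma^*,\ \lambda(I-K)A_sf+(1-\lambda)A_sf\big\rangle .
\]
We have $\|1-\gamma^*\|\le C\sqrt\e$ and $1-\lambda\le C/\rho$. By \eqref{smooth} and \eqref{orbit}, the absolute value of the right side is at most $C\e2^{-k}/\rho=C2^{-k}/T$. Lemma \ref{lem7}, together with $m(\gamma)=1+O(\e)$ and \eqref{relative}, gives \eqref{llt} for $t\ge8\ell$.

For the total variation bound, note that \eqref{llt} is uniform in $B$. Multiplying its right side by $(1-\lambda)\lambda^t$ and summing over $t\ge8\ell$ gives $O(\e)+O((1-\lambda)\rho)=O(\e)$. By \eqref{relative}, both laws give mass $O(\e)$ to the remaining times. \qed

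\section{Concluding remarks and future perspectives}\label{sec5}

\paragraph{Metastability does not require a fast strong time.}
Consider the walk on the cycle $\mathbb Z_n$ that stays put or moves one step forward with equal probabilities. Let it jump to an external state $G$ with probability $n^{-3/2}$ at each step. Here $\rho$ is of order $n$ and $T=n^{3/2}$. By Theorem \ref{thm2}(a), applied to each $F\supset G$, the conditions of Corollary \ref{cor1} hold. The local chain of \cite{MS1} is the walk itself, and its separation from equilibrium, starting from a point, is $1-o(1)$ at all times $o(n^2)$. On the scale $T$, the leading term of the representation formula of \cite{MS1} therefore vanishes in the limit.

Chatterjee \cite{Ch} gives a richer example. The walk on $\mathbb Z_N^2$ that moves right with probability $1/\sqrt2$, and up otherwise, has $\rho$ of order $N^{4/3}$ and needs at least order $N^2$ steps to mix. By Theorems \ref{thm2} and \ref{thm3}, every set with $T\gg N^{4/3}$ is hit at an asymptotically exponential time from equilibrium.

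\paragraph{The first error term in Theorem \ref{thm3}(b) is needed.}
Take the deterministic rotation of $\mathbb Z_n$, $n\ge2$, and let the step out of $0$ lead to $G$ with a small probability $p$. With the rotation as local dynamics, $\e$ is of order $p$. The sequence $\lambda^{-t}\P_x(\tau_G>t)$ is periodic, with oscillations of order $p$.

\paragraph{The first visit time lemma.}
For a chain in equilibrium, $S(t)\ge1-t\pi(G)$, so $\e\le2\rho\,\pi(G)$. The single hypothesis $\rho\,\pi(G)\to0$ therefore gives $\P_\pi(\tau_G>t)\sim\lambda^t$ uniformly in $t$. By stationarity, $\P_\pi(\tau_G=s+1)=\P_\pi(X_0\in G,\tau_G>s)$. So \eqref{llt} identifies the rate:
\[
1-\lambda\sim\pi(G)\,\P_\pi(\tau_G>s\,|\,X_0\in G)\qquad\text{for }\rho\ll s\ll T .
\]
This is a form of the first visit time lemma of \cite{CF,MQS} for arbitrary targets, with no assumption on the mixing time or on the smallest value of $\pi$.

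\paragraph{Continuous time.}
For a finite irreducible chain with generator $\mathcal L$, apply the results to $P=I+\delta\mathcal L$, multiply all times by $\delta$, and let $\delta\to0$. Then Theorem \ref{thm2}(a) and \eqref{relative} hold with $\rho$ the norm of $\mathcal L^{-1}$ on centred functions, and with $\lambda^t$ and $1-\lambda$ replaced by $e^{-\theta t}$ and the quasi-stationary rate $\theta$. In particular, a spectral gap estimate for a reversible dynamics gives the exponential law for the rare events of every dynamics with the same invariant measure and the same symmetric part. No sector condition is needed.

\paragraph{Open questions.}
We have not optimized the constants. In continuous time, the constant in Theorem \ref{thm2}(a) can be taken to be $1$ for reversible chains \cite{AB}, and we do not know its best value in general. We expect that the upper bound in \eqref{therm} can be improved to $C\sqrt{RT}$. Finally, our converses concern families of targets. For one given target the error can be much smaller than $R/T$, as the first example shows, and it would be interesting to determine when it is.

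\end{document}
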